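\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\cP}{\mathcal{P}}\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\bP}{\mathbf{P}}\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}\newcommand{\bI}{\mathbf{I}}
\newcommand{\bX}{\mathbf{X}}\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bE}{\mathbf{E}}\newcommand{\bM}{\mathbf{M}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bu}{\mathbf{u}}\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}\newcommand{\bff}{\mathbf{f}}
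\newcommand{\lo}{\mathsf{1}}\newcommand{\lc}{\mathsf{c}}
\newcommand{\lz}{\mathsf{z}}\newcommand{\ls}{\mathsf{s}}
\newcommand{\lt}{\mathsf{t}}\newcommand{\lk}{\mathsf{k}}
\newcommand{\comb}{\vartriangleright}
\newcommand{\joint}{\mathbin{\square}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\anc}{anc}
\DeclareMathOperator{\Sym}{Sym}

\title{Decomposition tables that hold for every outcome\\
of a two--one randomization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that two sets of objects are randomized to the same units by
independently chosen permutations. The decomposition theorems of Brien and
Bailey are guaranteed to apply when no stratum is split by both sets. We
replace this sufficient condition by necessary and sufficient ones, for every
poset block structure. We determine when all outcomes give compatible
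decompositions, when they give the same degrees of freedom, when one design is
structure balanced in relation to the decomposition made by the other, and when
its efficiency factors are constant. No balance is assumed, the numbers of
levels are arbitrary, and the first two results hold for any number of tiers.
Apart from exceptions caused by factors with two, three or four levels, which
are all found, compatibility means that the tiers act on mutually crossed sets
of factors within the levels of a common nesting factor.
\end{abstract}

\noindent\textit{AMS subject classifications.} Primary 62J10; secondary 62K99, 20C15.

\noindent\textit{Key words and phrases.} Analysis of variance, decomposition
table, efficiency factor, generalized wreath product, multitiered experiments,
poset block structure, structure balance.

\section{Introduction}\label{s:intro}

This paper determines when the decomposition table for a two-to-one
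randomization can be written down before the permutations have been drawn.
Multiple randomizations were classified by Brien and Bailey \cite{BB06}, who
gave decompositions for chains in \cite{BB09} and for two--one randomizations
in \cite{BB10}. We strengthen the theorems of \cite{BB10} for experiments in
which two sets of objects are randomized directly to a third.

The notation is that of \cite{BB10}. The observational units form a set
$\Omega$, with data space $V_\Omega$. The structure $\cP$ on $\Omega$ is a set
of mutually orthogonal symmetric idempotents summing to the identity; we call
these, and their images, \emph{strata}. Sets $\Upsilon$ and $\Gamma$ are
allocated to $\Omega$, so that $V_\Upsilon$ and $V_\Gamma$ become subspaces of
$V_\Omega$. Their structures $\cQ$ and $\cR$ are sets of mutually orthogonal
symmetric idempotents, whose images are \emph{sources} and whose sums
$\bI_\cQ$ and $\bI_\cR$ project onto these subspaces. The rank of an idempotent
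$\bA$ is written $d_\bA$.

The structure $\cR$ is \emph{structure balanced} in relation to a decomposition
$\cB$ if $\bI_\cR\bB\bR=\lambda_{\bB\bR}\bR$ for all $\bB$ in $\cB$ and $\bR$
in $\cR$; the scalars are the \emph{efficiency factors}. The refinement of
$\cP$ by $\cQ$ is written $\cP\comb\cQ$. We say that $\Upsilon$ \emph{splits}
$\bP$ if $\bP$ is not itself in $\cP\comb\cQ$. Two decompositions are
\emph{compatible} if their idempotents commute. The nonzero products then form
a decomposition, denoted by $\joint$.

Theorem 2.1 of \cite{BB10} assumes that $\cQ$ is structure balanced in relation
to $\cP$, and that $\cR$ is so in relation to $\cP\comb\cQ$. It gives the
decomposition $(\cP\comb\cQ)\comb\cR$, and shows that $\cR$ is structure
balanced in relation to $\cP$, with efficiency factors obtained by addition.
The hypothesis on $\cR$ concerns the relative position of the two allocations,
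which randomization can change. It can be protected by restricting the second
permutation, as in an unrandomized-inclusive randomization. If the permutations
are chosen independently, it has to hold for every outcome.

For that case, \cite{BB10} gives two sufficient conditions, both for designs
that are structure balanced in relation to $\cP$. Theorem 3.1 there shows that
the hypothesis holds if $\Upsilon$ splits no stratum that is nonorthogonal to
$V_\Gamma$; this is condition (3.3) of \cite{BB10}. Theorem 3.2 there shows
that $\cP\comb\cQ$ and $\cP\comb\cR$ are compatible if
\begin{equation}\label{eq:old}
\text{no stratum is split by both $\Upsilon$ and $\Gamma$,}
\end{equation}
which is condition (3.2) of \cite{BB10}. That theorem also allows adjusted
orthogonality, but this implies \eqref{eq:old} when it is required of every
outcome. It is suggested in \cite[Section 3.2]{BB10} that the relationship
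between the tiers must depend on the outcome when \eqref{eq:old} fails. Later
work has derived randomization-based models for chains \cite{BB16}, and has
provided numerical decompositions of a given layout without balance
\cite{Brien17,dae}. We know of none that weakens these conditions.

Section \ref{s:general} defines the decompositions without assuming balance.
Section \ref{s:patterns} shows that, for a poset block structure, the matrices
on a stratum fall into inequivalent irreducible pieces, which we label by
\emph{patterns}. The main results follow from this. Theorem \ref{th:main} gives
the exact conditions for every outcome to yield compatible decompositions and
the same degrees of freedom. It shows that \eqref{eq:old} is necessary only in
a few very simple strata. Theorem \ref{th:balance} gives the exact condition
for the hypothesis on $\cR$ in Theorem 2.1 of \cite{BB10} to hold for every
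outcome. It also gives a converse to part (a) of that theorem, with each
summand evaluated. Section \ref{s:summary} collects the consequences for
design, Section \ref{s:more} treats any number of tiers, and Section
\ref{s:discuss} discusses related work and the limits of the results.

\section{Decompositions without structure balance}\label{s:general}

We orthogonalize successively, as is done in the canonical analysis of
\cite{Brien17,dae}. List the elements of $\cQ$ in a fixed order
$\bQ_1,\ldots,\bQ_h$. For a symmetric idempotent $\bB$, let $\bB^{(j)}$ be the
orthogonal projector onto $\im\bB(\bQ_1+\cdots+\bQ_j)$, with
$\bB^{(0)}=\mathbf0$, and put
\[
\bB\comb\bQ_j=\bB^{(j)}-\bB^{(j-1)},\qquad \bB\vdash\cQ=\bB-\bB^{(h)}.
\]
For a decomposition $\cB$, let $\cB\comb\cQ$ consist of the nonzero matrices of
these forms with $\bB$ in $\cB$. Under structure balance the spaces
$\im\bB\bQ_j$ are mutually orthogonal, so the order of the list is immaterial
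and we recover the definitions of \cite{BB09,BB10}. Write $\cQ_\bP$ for the set
of idempotents of $\cP\comb\cQ$ that lie in $\bP$.

\begin{lemma}\label{l:general}
Let $\cQ$, $\cR$ and $\cQ^1,\ldots,\cQ^m$ be any structures.
\begin{enumerate}
\item[(a)] The set $(\cP\comb\cQ)\comb\cR$ is an orthogonal decomposition of
$V_\Omega$, and $\bI_\cR\bP\bI_\cR=\sum_{\bA\in\cQ_\bP}\bI_\cR\bA\bI_\cR$ for
each $\bP$ in $\cP$.
\item[(b)] Successive refinement of $\cP$ by $\cQ^1,\ldots,\cQ^m$ gives the
same decomposition in all orders if and only if the decompositions
$\cP\comb\cQ^i$ are pairwise compatible. The result is then
$(\cP\comb\cQ^1)\joint\cdots\joint(\cP\comb\cQ^m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The images of the $\bB^{(j)}$ increase with $j$ and lie in $\im\bB$. Hence
each refinement replaces an idempotent by mutually orthogonal idempotents with
the same sum. Both claims follow.

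(b) Suppose that $\cB$ refines $\cP$ and is compatible with $\cP\comb\cQ$, and
let $\bB$ in $\cB$ lie in $\bP$. Since $\bB=\bB\bP$, we have
$\im\bB^{(j)}=\im\bB\bP^{(j)}$. As $\bB$ commutes with $\bP^{(j)}$, this gives
$\bB^{(j)}=\bB\bP^{(j)}$. Thus $\cB\comb\cQ=\cB\joint(\cP\comb\cQ)$, and
sufficiency follows by induction. Conversely, a decomposition obtained in all
orders refines every $\cP\comb\cQ^i$, so their idempotents commute.
\end{proof}

Part (a) reduces to Theorem 2.1 of \cite{BB10} when every summand is a linear
combination of the elements of $\cR$. It is elementary. The substantial
question is how the summands, and compatibility, depend on the outcome.

\section{Patterns in a stratum}\label{s:patterns}

\subsection{Poset block structures}

From now on $\Omega$ is a poset block structure. There is a finite set of
factors, partially ordered by nesting. Factor $a$ has a set $\Omega_a$ of
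$n_a\ge2$ levels, and $\Omega=\prod_a\Omega_a$. Write
$\Omega_S=\prod_{a\in S}\Omega_a$, and let $\anc(a)$ be the set of factors that
nest $a$, excluding $a$ itself. A set of factors is \emph{intrinsic} if it
contains $\anc(a)$ whenever it contains $a$.

The randomization group $G$ is the generalized wreath product of the symmetric
groups $\Sym(\Omega_a)$; see \cite{BPRS,ABC}. An element of $G$ is specified by
a permutation $\pi_{a,y}$ of $\Omega_a$ for each factor $a$ and each $y$ in
$\Omega_{\anc(a)}$. It applies $\pi_{a,y}$ to coordinate $a$ of those units
whose levels on $\anc(a)$ are $y$. The group is generated by the
\emph{elementary} permutations, for which only one $\pi_{a,y}$ is nontrivial.
We identify $g$ with its permutation matrix and write $\bX^g=g\bX g^{-1}$.

There is one stratum for each intrinsic set $J$ \cite{BPRS,Bailey04}. Call a
factor of $J$ \emph{inner} if it nests no factor of $J$, and \emph{outer}
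otherwise. Let $M$ and $N$ be the sets of inner and outer factors. Put
$H_a=\mathbb{R}^{\Omega_a}$ for $a$ in $N$, and let $H_a$ be the space of
contrasts in $\mathbb{R}^{\Omega_a}$ for $a$ in $M$. With
$H_S=\bigotimes_{a\in S}H_a$, the stratum is $H_J$, regarded as a space of
functions that do not depend on the other coordinates. For example,
Plots[Blocks] has Plots inner and Blocks outer.

Fix $J$, with projector $\bP$. Let $\cL(H)$ be the space of linear maps on $H$,
with inner product $\langle\bX,\bY\rangle=\tr(\bX\bY')$. A matrix $\bX$ with
$\bX=\bP\bX\bP$ is regarded as an element of $\cL(H_J)$.

\subsection{Letters, links and patterns}

A \emph{letter} for a factor $a$ names a subspace of $\cL(H_a)$. An outer
factor has three letters: $\lo$ for the scalar matrices, $\lz$ for the diagonal
matrices of trace zero, and $\lc$ for all diagonal matrices.

For an inner factor, let $\bPi$ be the projector onto $H_a$, and identify
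$\cL(H_a)$ with the $n_a\times n_a$ matrices whose rows and columns sum to
zero. It is the orthogonal sum of four spaces, each invariant under
$\Sym(\Omega_a)$:
\begin{itemize}
\item[$\lo$:] the multiples of $\bPi$;
\item[$\ls$:] the matrices $\bPi\mathbf{D}\bPi$, with $\mathbf{D}$ diagonal of
trace zero;
\item[$\lt$:] the symmetric matrices in $\cL(H_a)$ with zero diagonal;
\item[$\lk$:] the skew-symmetric matrices in $\cL(H_a)$.
\end{itemize}
Let $\be_i$ be the standard basis vectors and put $\bff_i=\bPi\be_i$. The
spaces $\ls$, $\lk$ and $\lt$ contain, respectively,
\begin{equation}\label{eq:samples}
\bff_1\bff_1'-\bff_2\bff_2',\qquad \bff_1\bff_2'-\bff_2\bff_1',\qquad
(\be_1-\be_2)(\be_3-\be_4)'+(\be_3-\be_4)(\be_1-\be_2)'.
\end{equation}
The spaces $\ls$ and $\lk$ are nonzero just when $n_a\ge3$, and $\lt$ just when
$n_a\ge4$. Only letters with nonzero spaces are allowed. Thus the number
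$\ell_a$ of letters is $1$, $3$ or $4$ according as $n_a=2$, $n_a=3$ or
$n_a\ge4$.

Call a subset $D$ of $J$ \emph{closed} if it consists of some outer factors
together with all factors of $J$ nested in them. Its \emph{tops} are the
members nested in no other member; they are outer. Its \emph{components} are
its connected components under the nesting relation. They too are closed.

Let $L$ be a connected closed set. Choose an orthonormal basis for each $H_a$,
using the standard basis for outer factors, and take the product basis of
$H_L$. Write $\alpha\sim\beta$ if the basis vectors $\alpha$ and $\beta$ differ
at every top of $L$. This defines a regular graph. With $\bE_{\alpha\beta}$
denoting a matrix unit, put
\[
U_L^{\pm}=\operatorname{span}\{\bE_{\alpha\beta}\pm\bE_{\beta\alpha}:\alpha\sim\beta\}.
\]
We call $L$ \emph{thin} if this graph is a perfect matching. Equivalently, all
factors in $L$ have two levels, and all except the tops are inner.

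\begin{definition}
A \emph{pattern} $w$ consists of a closed set $D$, a mark $+$, $-$ or $0$ on
each component of $D$, and a letter for each inner factor outside $D$.
Components marked $+$ or $-$ are \emph{links}. The remaining factors outside
the links receive letters as follows. In a component marked $0$, the tops get
$\lz$ and the other factors get $\lo$. An outer factor outside $D$ gets $\lc$
if it nests a member of a link or a factor with letter $\lz$, $\ls$, $\lt$ or
$\lk$; otherwise it gets $\lo$.

The space $U_w\le\cL(H_J)$ is the tensor product of the spaces $U_L^\pm$ for
the links and the spaces named by the letters. The \emph{trivial} pattern has
letter $\lo$ on every factor.
\end{definition}

For instance, Plots[Blocks] has seven patterns when the blocks have size at
least four. Five are the pairs of letters $(\lo,\lo)$, $(\lz,\lo)$,
$(\lc,\ls)$, $(\lc,\lt)$ and $(\lc,\lk)$. The other two have both factors in a
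link. In general, $U_w$ consists entirely of symmetric matrices or entirely of
skew-symmetric ones.

\begin{theorem}\label{th:patterns}
The space $\cL(H_J)$ is the orthogonal direct sum of the nonzero spaces $U_w$.
Each $U_w$ is invariant under $G$, and every linear map on $\cL(H_J)$ that
commutes with the action of $G$ is a scalar on each $U_w$.
\end{theorem}

\begin{proof}
\emph{The direct sum.} Regard elements of $\cL(H_J)$ as block matrices indexed
by $\Omega_N$. To the block $(x,x')$ attach the closed set generated by the
factors on which $x$ and $x'$ differ. This set is $\Delta$ precisely when $x$
and $x'$ differ on every top of $\Delta$ and agree on $N\setminus\Delta$. The
blocks attached to $\Delta$ therefore make up the space
\[
\bigotimes_{L}(U_L^+\oplus U_L^-)\ \otimes
\bigotimes_{a\in N\setminus\Delta}(\lo\oplus\lz)\ \otimes
\bigotimes_{a\in M\setminus\Delta}(\lo\oplus\ls\oplus\lt\oplus\lk),
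\]
where $L$ runs over the components of $\Delta$. Expand this into mutually
orthogonal terms, each given by signs and a string of letters on
$J\setminus\Delta$.

Call a factor \emph{essential} for a string if its letter is not $\lo$, it
nests no member of $\Delta$, and every factor of $J$ that it nests has letter
$\lo$. Fix the signs, the essential factors and their letters. The
corresponding strings have $\lo$ or $\lz$, freely, on each factor outside
$\Delta$ that nests an essential factor or a member of $\Delta$. They have
$\lo$ on all other inessential factors. The essential outer factors are the
tops of a closed set disjoint from $\Delta$. Marking its components $0$, we see
that these terms sum to $U_w$ for a pattern $w$. Every pattern arises exactly
once in this way.

\emph{Invariance.} Let $g$ be an elementary permutation at the factor $a$. If
$a\notin J$ then $g$ acts trivially. If $a$ has letter $\lo$ then $\anc(a)$
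meets no link. Matrices in $U_w$ are then scalar at $a$ and diagonal on
$\anc(a)$, so they commute with $g$.

Let $C$ be the set of factors with letter $\lc$, which is intrinsic. If
$a\in C$ then $g$ just permutes the diagonal blocks indexed by $\Omega_C$. If
$a$ has any other letter then $\anc(a)\subseteq C$. On each of these blocks,
$g$ then acts through a permutation of $\Omega_a$, which preserves the space of
that letter. Finally, let $a$ be in a link $L$, so that
$\anc(a)\subseteq C\cup L$. On each block, $g$ acts through an orthogonal map
of $H_L$ which either permutes the levels of one top or is block diagonal with
respect to the tops. Such a map preserves $U_L^+$ and $U_L^-$.

\emph{The commuting maps.} The projectors onto the $U_w$ are linearly
independent and commute with $G$. The space of all commuting maps has the same
dimension as the space of tensors in $H_J^{\otimes4}$ fixed by $G$. So it
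suffices to show that this dimension is at most the number of patterns, which
is
\begin{equation}\label{eq:count}
\sum_{D\text{ closed}}3^{\kappa(D)}\prod_{a\in M\setminus D}\ell_a,
\end{equation}
where $\kappa(D)$ is the number of components of $D$.

For an inner factor $a$, the subspace of $H_a^{\otimes j}$ fixed by
$\Sym(\Omega_a)$ has dimension $0$ if $j=1$, dimension $1$ if $j=2$, and
dimension at most $\ell_a$ if $j=4$. To see the last claim, note that the fixed
tensors in $(\mathbb{R}^{\Omega_a})^{\otimes4}$ are spanned by the sums of
$\be_{i_1}\otimes\cdots\otimes\be_{i_4}$ over indices constant on the parts of
a partition of $\{1,2,3,4\}$. Projection onto $H_a^{\otimes4}$ kills such a sum
if the partition has a singleton, and four partitions remain. For $n_a=3$ the
character gives dimension $(2^4+2)/6=3$, while for $n_a=2$ the whole space has
dimension $1$.

Now $H_J^{\otimes4}$ is a direct sum of copies of $H_M^{\otimes4}$, indexed by
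quadruples $(x^1,\ldots,x^4)$ in $\Omega_N^4$. A fixed tensor is determined by
its components at one quadruple from each orbit of $G$. For $b$ in $J$, let
$\sigma_b$ be the partition of $\{1,2,3,4\}$ in which $i$ and $j$ are together
when $x^i$ and $x^j$ agree on $N\cap(\anc(b)\cup\{b\})$. These partitions
determine the orbit (compare \cite{PRS}). Indeed, suppose that
$(\tilde x^1,\ldots,\tilde x^4)$ has the same partitions. For each outer $b$
and each $y$, the map $x^i_b\mapsto\tilde x^i_b$, taken over those $i$ for
which $x^i$ restricts to $y$ on $\anc(b)$, is well defined and injective. It
therefore extends to a permutation $\pi_{b,y}$.

The elementary permutations at an inner factor $a$ fix the quadruple. They act
on $H_a^{\otimes4}$ through one independent copy of $\Sym(\Omega_a)$ for each
part of $\sigma_a$. Hence the component of a fixed tensor is zero unless every
such $\sigma_a$ has a single part or is one of the three partitions into two
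pairs. Suppose that this holds. If $b$ nests $b'$ then $\sigma_{b'}$ refines
$\sigma_b$, and every outer factor nests an inner one. So every $\sigma_b$ has
one of these four forms.

Let $D$ be the set of $b$ for which $\sigma_b$ has two parts. For inner $a$,
the partition $\sigma_a$ is the coarsest common refinement of the $\sigma_b$
with $b$ in $\anc(a)$. It follows that $D$ is closed and that $\sigma_b$ is
constant on each component of $D$. Thus at most $3^{\kappa(D)}$ orbits give the
set $D$. Each contributes dimension at most $\prod_{a\in M\setminus D}\ell_a$,
which gives the bound \eqref{eq:count}.
\end{proof}

Write $\bX_w$ for the component of $\bX$ in $U_w$, and say that $w$
\emph{occurs} in $\bX$ if $\bX_w\ne\mathbf0$.

\begin{corollary}\label{c:orbit}
Let $\bX$ and $\bY$ be in $\cL(H_J)$.
\begin{enumerate}
\item[(a)] The span of $\{\bX^g:g\in G\}$ is the sum of the $U_w$ for the
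patterns $w$ that occur in $\bX$.
\item[(b)] If $g$ is uniformly distributed on $G$, then $\bX^g$ has mean
$(\tr\bX/d_\bP)\bP$, and
\[
\operatorname{Var}\langle\bX^g,\bY\rangle
=\sum_{w\text{ nontrivial}}\frac{\|\bX_w\|^2\,\|\bY_w\|^2}{\dim U_w}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The projector onto an invariant subspace commutes with $G$, so every
invariant subspace is a sum of spaces $U_w$. The span is the smallest one
containing $\bX$.

(b) Any linear map on the space of fixed matrices, extended by zero, commutes
with $G$. By Theorem \ref{th:patterns} all such maps commute with each other,
so the only fixed matrices are the multiples of $\bP$. This gives the mean. The
map $\bY\mapsto\mathbb{E}[\langle\bX^g,\bY\rangle\bX^g]$ also commutes with
$G$. It is thus a scalar on $U_w$, and its trace there is $\|\bX_w\|^2$. Hence
$\mathbb{E}\langle\bX^g,\bY\rangle^2=\sum_w\|\bX_w\|^2\|\bY_w\|^2/\dim U_w$.
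The trivial pattern contributes the square of the mean.
\end{proof}

\section{Independent or coincident randomizations}\label{s:compat}

Start from systematic allocations of $\Upsilon$ and $\Gamma$, and choose $g_1$
and $g_2$ independently and uniformly from $G$. The \emph{outcome} $(g_1,g_2)$
conjugates $\cQ$ by $g_1$ and $\cR$ by $g_2$. Since $G$ preserves the strata,
it conjugates $\cQ_\bP$ and $\cR_\bP$ in the same way.

Let $\cW_\bP(\cQ)$ be the set of patterns that occur in at least one element of
$\cQ_\bP$. This set can be found from the systematic allocation. It always
contains the trivial pattern, and it contains others precisely when $\Upsilon$
splits $\bP$.

\subsection{Concordant patterns}

\begin{definition}\label{d:conc}
Two patterns are \emph{concordant} if they satisfy the following conditions.
\begin{enumerate}
\item[(i)] Every link $L$ of either pattern is a thin link of both, or else
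meets no link of the other pattern. In the second case the other pattern has
letter $\lo$ throughout $L$, except that it may have $\lz$ on two-level tops of
$L$.
\item[(ii)] At every inner factor $a$ outside all the links, either one of the
two letters is $\lo$, or $n_a=4$ and both are $\lt$, or $n_a=3$ and at least
one is $\lk$.
\item[(iii)] The number of clashes is even. A \emph{clash} is a letter $\lz$ of
one pattern on a link of the other, or a common link with opposite signs, or a
three-level factor with letters $\ls$ and $\lk$.
\end{enumerate}
\end{definition}

For a space $U$ of matrices, let $U^2$ be the span of the products $\bX\bY$
with $\bX$ and $\bY$ in $U$. Two spaces \emph{commute}, or \emph{anticommute},
if each element of one does so with each element of the other.

\begin{lemma}\label{l:local}
\begin{enumerate}
\item[(a)] If $U$ is the space of a letter or a link, then $U^2$ contains the
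identity.
\item[(b)] Let $U$ and $\tilde U$ be the spaces of two letters, neither of them
$\lo$, for an inner factor with $n$ levels. They commute if $n=4$ and both are
$\lt$, or if $n=3$ and both are $\lk$. They anticommute if $n=3$ and they are
$\ls$ and $\lk$. In all other cases, either $\tilde U$ fails to commute with
$U^2$ or $U$ fails to commute with $\tilde U^2$.
\item[(c)] Let $U=U_L^\pm$, where $L$ is not thin. A matrix on $H_J$ that
commutes with $U^2\otimes\bI$ is diagonal at the two-level tops of $L$ and
scalar at the other factors of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is clear for $\lo$ and $\lc$. For $\lz$, sum the matrices
$(\bE_{ii}-\bE_{jj})^2$. For a link, sum
$(\bE_{\alpha\beta}\pm\bE_{\beta\alpha})^2
=\pm(\bE_{\alpha\alpha}+\bE_{\beta\beta})$ over the edges of the regular graph.
The squares of the matrices \eqref{eq:samples} are nonzero multiples of the
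projectors onto the planes $\langle\bff_1,\bff_2\rangle$,
$\langle\bff_1,\bff_2\rangle$ and $\langle\be_1-\be_2,\be_3-\be_4\rangle$.
Summing such a projector over the symmetric group gives a positive multiple of
$\bPi$.

(b) If $n=3$ then $H_a$ is a plane, $\lk$ is spanned by the rotation through a
right angle, and $\ls$ consists of the symmetric matrices of trace zero. The
rotation anticommutes with $\ls$ and lies in $\ls^2$, which settles this case.
If $n=4$ then $\lt$ has dimension $2$. It consists of the matrices of trace
zero that are diagonal in the basis $(1,1,-1,-1)$, $(1,-1,1,-1)$,
$(1,-1,-1,1)$, so it commutes with itself.

Otherwise we may suppose that $U$ is $\ls$ or $\lk$ with $n\ge4$, or that $U$
is $\lt$ with $n\ge5$. A matrix $\bY$ commuting with $U^2$ preserves the
relevant plane in (a), and all its images under permutations. Now
\[
\langle\bff_1,\bff_2\rangle\cap\langle\bff_1,\bff_3\rangle=\langle\bff_1\rangle,
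\qquad
\langle\be_1-\be_2,\be_3-\be_4\rangle\cap\langle\be_1-\be_2,\be_3-\be_5\rangle
=\langle\be_1-\be_2\rangle .
\]
So either every $\bff_i$ or every $\be_i-\be_j$ is an eigenvector of $\bY$. The
linear relations among these vectors force $\bY$ to be scalar. But $\tilde U$
contains nonzero matrices of trace zero.

(c) Group the basis vectors of $H_L$ into classes according to their levels on
the two-level tops. As $L$ is not thin, every class has at least two members.
Distinct members $\alpha$ and $\gamma$ of one class have a common neighbour
$\beta$, and
$(\bE_{\alpha\beta}\pm\bE_{\beta\alpha})(\bE_{\beta\gamma}\pm\bE_{\gamma\beta})
=\bE_{\alpha\gamma}$. Hence $U^2$ generates an algebra containing the full
matrix algebra on each class. The result follows.
\end{proof}

\begin{lemma}\label{l:commute}
The spaces $U_v$ and $U_w$ commute if and only if $v$ and $w$ are concordant.
\end{lemma}

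\begin{proof}
Suppose first that (i) and (ii) of Definition \ref{d:conc} hold. Partition $J$
into cells, namely the links of the two patterns and the remaining single
factors. Both spaces are tensor products over these cells, so we compare them
cell by cell.

At an outer factor outside the links, both are diagonal. At an inner factor
outside the links, Lemma \ref{l:local}(b) applies, or one space is scalar. On a
link of only one pattern, each letter $\lz$ of the other anticommutes with
$U_L^\pm$, because adjacent basis vectors differ at that two-level top. On a
common thin link, the spaces are spanned by copies of
$\left(\begin{smallmatrix}0&1\\ \pm1&0\end{smallmatrix}\right)$ on disjoint
edges. They commute if the signs agree, and anticommute otherwise.

Thus $\bX\bY=(-1)^q\bY\bX$ for all $\bX$ in $U_v$ and $\bY$ in $U_w$, where $q$
is the number of clashes. These products are not all zero, since $U_v^2$
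contains the identity. So, given (i) and (ii), the spaces commute if and only
if (iii) holds.

Now suppose that $U_v$ and $U_w$ commute. If $U$ is the space of a letter or
link of $v$, then Lemma \ref{l:local}(a) gives
$U^2\otimes\bI\subseteq U_v^2$. Hence
\begin{equation}\label{eq:key}
U_w\text{ commutes with }U^2\otimes\bI,
\end{equation}
and likewise with $v$ and $w$ interchanged. Condition (ii) follows from
\eqref{eq:key} and Lemma \ref{l:local}(b).

If one pattern has $\lc$ at $a$, then \eqref{eq:key} makes the other space
diagonal at $a$. But a link containing the outer factor $a$ has edges whose
ends differ at $a$. So neither pattern has $\lc$ on a link of the other.

Suppose that a link $L$ of $v$ and a link $\tilde L$ of $w$ share a factor $b$.
Every factor of $J$ nested in $b$ is in $\tilde L$. A factor of $L$ that nests
$b$ is either in $\tilde L$ or has letter $\lc$ in $w$, and the latter has just
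been excluded. Since $L$ is connected, $L\subseteq\tilde L$. By symmetry,
$L=\tilde L$.

Finally, let $L$ be a link of $v$. If $L$ is not thin, then \eqref{eq:key} and
Lemma \ref{l:local}(c) show that $L$ is not a link of $w$, and that $w$ has
$\lo$ on $L$ except at two-level tops. If $L$ is thin and is not a link of $w$,
the same is true of the letters, because a two-level inner factor has no letter
but $\lo$. In both cases $\lc$ is excluded at the tops. The same argument
applies to the links of $w$, so (i) holds.
\end{proof}

\subsection{Compatibility and degrees of freedom}

\begin{theorem}\label{th:main}
Let $\Omega$ be any poset block structure, and let $\cQ$ and $\cR$ be any
structures, randomized independently to it. The following are equivalent.
\begin{enumerate}
\item[(a)] For every outcome, $(\cP\comb\cQ)\comb\cR=(\cP\comb\cR)\comb\cQ$.
\item[(b)] For every outcome, $\cP\comb\cQ$ and $\cP\comb\cR$ are compatible.
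\item[(c)] For each stratum $\bP$, every pattern in $\cW_\bP(\cQ)$ is
concordant with every pattern in $\cW_\bP(\cR)$.
\end{enumerate}
When they hold, both decompositions in (a) equal
$(\cP\comb\cQ)\joint(\cP\comb\cR)$. The degrees of freedom in its table are
then the same for all outcomes if and only if, for each $\bP$, the sets
$\cW_\bP(\cQ)$ and $\cW_\bP(\cR)$ share no nontrivial pattern. In that case the
line for $\bA$ in $\cQ_\bP$ and $\bB$ in $\cR_\bP$ has $d_\bA d_\bB/d_\bP$
degrees of freedom.
\end{theorem}

\begin{proof}
Lemma \ref{l:general}(b) shows that (a) and (b) are equivalent, and identifies
the decomposition. Idempotents in different strata have zero product. So (b)
says that, in each stratum, the span of all conjugates of elements of $\cQ_\bP$
commutes with the corresponding span for $\cR_\bP$. By Corollary
\ref{c:orbit}(a), these spans are the sums of the $U_w$ over $\cW_\bP(\cQ)$ and
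$\cW_\bP(\cR)$. Lemma \ref{l:commute} now gives the equivalence with (c).

For commuting idempotents, the rank of $\bA^{g_1}\bB^{g_2}$ is
$\langle\bA^g,\bB\rangle$, where $g=g_2^{-1}g_1$ is uniform on $G$. By
Corollary \ref{c:orbit}(b), its mean is $d_\bA d_\bB/d_\bP$, and its variance
vanishes just when no nontrivial pattern occurs in both $\bA$ and $\bB$.
\end{proof}

The trivial pattern is concordant with every pattern, so \eqref{eq:old} is a
special case of (c). For most numbers of levels, (c) can be stated without
patterns. We do this for $m$ randomized tiers, since the proof is no longer.

\begin{definition}
Structures $\cQ^1,\ldots,\cQ^m$ have \emph{product form} in $\bP$ if $J$ is a
disjoint union of sets $C,T_1,\ldots,T_m$, possibly empty, such that:
\begin{enumerate}
\item[(i)] $C$ is an intrinsic set of outer factors;
\item[(ii)] if $i\ne j$ then no factor of $T_i$ nests a factor of $T_j$;
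\item[(iii)] every element of $\cQ^i_\bP$ has the form
$\sum_{x\in\Omega_C}\bE_{xx}\otimes\bA_x\otimes\bI$, with each $\bA_x$ acting
on $H_{T_i}$.
\end{enumerate}
\end{definition}

\begin{corollary}\label{c:product}
Structures with product form in $\bP$ are pairwise compatible in $\bP$ for
every outcome. The converse holds if $J$ has no outer factor with two levels
and no inner factor with three or four levels.
\end{corollary}

\begin{proof}
Let $\mathfrak{A}_i$ be the algebra of all matrices of the form in (iii). These
algebras commute with each other. An elementary permutation at a factor of $C$
preserves each of them, while one at a factor of $T_j$ acts as an element of
$\mathfrak{A}_j$. So each $\mathfrak{A}_i$ is invariant under $G$, which proves
the first claim.

For the converse, let $X(w)$ be the set of factors that are in links of $w$ or
have letter $\ls$, $\lt$ or $\lk$. Let $Y(w)$ be the set with letter $\lc$ or
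$\lz$. Then $Y(w)$ and $X(w)\cup Y(w)$ are intrinsic, and $X(w)$ contains every
factor of $J$ nested in one of its members. With the stated numbers of levels,
concordance of $v$ and $w$ implies that $X(v)$ is disjoint from
$X(w)\cup Y(w)$.

Let $T_i$ and $Y_i$ be the unions of the $X(w)$ and of the $Y(w)$ over $w$ in
$\cW_\bP(\cQ^i)$. By Corollary \ref{c:orbit}(a) and Lemma \ref{l:commute},
$T_j$ is disjoint from $T_i\cup Y_i$ when $j\ne i$. Put
$C=\bigcup_iY_i\setminus\bigcup_iT_i$. This is an intrinsic set of outer
factors, and $Y_i\subseteq C\cup T_i$. Hence (iii) holds. Moreover, every
factor of $J$ that nests, or is nested in, a member of $T_i$ lies in
$C\cup T_i$. Adding any unused factors to $T_1$ therefore gives (ii), and
preserves (iii).
\end{proof}

In Plots[Blocks], for example, product form allows one tier to take all or none
of the contrasts in each block, while the other splits the blocks separately in
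any way. Both tiers can then split the stratum. The next result shows how
rarely \eqref{eq:old} is forced.

\begin{corollary}\label{c:old}
The following are equivalent for a stratum $\bP$.
\begin{enumerate}
\item[(a)] No two structures that both split $\bP$ are compatible in $\bP$ for
every outcome.
\item[(b)] The set $J$ has no outer factor, no factor with four levels, and at
most one factor with more than two levels.
\end{enumerate}
\end{corollary}

\begin{proof}
Under (b), a nontrivial pattern occurring in a symmetric matrix has a single
letter $\ls$ or $\lt$, on the one factor with more than two levels. No two such
patterns are concordant, so (a) holds.

If (b) fails, take $\Upsilon=\Gamma=\Omega$. Obtain $\cQ$ and $\cR$ from $\cP$
by replacing $\bP$ with $\{\bA,\bP-\bA\}$ and $\{\bB,\bP-\bB\}$, respectively.
If there is an outer factor, choose one that is nested in no other, and let
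$\bA=\bB$ select one of its levels. If there is none, but two factors have more
than two levels, let $\bA$ and $\bB$ select one contrast on the first and on
the second. Both choices have product form. In the remaining case there is an
inner factor with four levels. Let $\bA=\bB$ select its contrast $(1,1,-1,-1)$.
The only nontrivial pattern then has a single letter $\lt$, and is concordant
with itself.
\end{proof}

\begin{example}[Two strip-plot allocations]\label{e:strip}
Let $\Omega$ be an array with $n_1$ rows and $n_2$ columns. The set $\Upsilon$
consists of all combinations of factors A and V. The $p$ levels of A go to
whole rows, and the $n_2$ levels of V go to one column each. The set $\Gamma$
consists of all combinations of factors W and B. The $n_1$ levels of W go to
one row each, and the $q$ levels of B go to whole columns. Suppose that A and B
are equally replicated, with $1<p<n_1$ and $1<q<n_2$.

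Both designs are orthogonal. In Rows\,\#\,Columns, the sources A\,\#\,V and
W\,\#\,B have idempotents $\bA\otimes\bI$ and $\bI\otimes\bB$, of which neither
is $\bP$. So \eqref{eq:old} fails. Nevertheless there is product form, with $C$
empty, and no nontrivial pattern is shared. Every outcome gives Table
\ref{t:strip}.
\end{example}

\begin{table}[ht]
\centering\small
\caption{Decomposition table for Example \ref{e:strip}}\label{t:strip}
\begin{tabular}{ll@{\qquad}ll@{\qquad}ll}
\hline
\multicolumn{2}{l}{\textbf{units tier}}&\multicolumn{2}{l}{\textbf{$\Upsilon$ tier}}&
\multicolumn{2}{l}{\textbf{$\Gamma$ tier}}\\
source&d.f.&source&d.f.&source&d.f.\\ \hline
Mean&1&Mean&1&Mean&1\\ \hline
Rows&$n_1-1$&A&$p-1$&W&$p-1$\\
&&Residual&$n_1-p$&W&$n_1-p$\\ \hline
Columns&$n_2-1$&V&$n_2-1$&B&$q-1$\\
&&&&Residual&$n_2-q$\\ \hline
Rows\,\#\,Columns&$(n_1-1)(n_2-1)$&A\,\#\,V&$(p-1)(n_2-1)$&W\,\#\,B&$(p-1)(q-1)$\\
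&&&&Residual&$(p-1)(n_2-q)$\\
&&Residual&$(n_1-p)(n_2-1)$&W\,\#\,B&$(n_1-p)(q-1)$\\
&&&&Residual&$(n_1-p)(n_2-q)$\\ \hline
\end{tabular}
\end{table}

\begin{example}[Small numbers of levels]\label{e:small}
None of the exclusions in Corollary \ref{c:product} can be dropped. Let both
tiers use the same systematic design, chosen from the following.
\begin{enumerate}
\item[(i)] Two treatments in two complete blocks. The nontrivial pattern in
Plots[Blocks] is a thin link marked $+$.
\item[(ii)] A Latin square of order three. Its idempotent in Rows\,\#\,Columns
is $(\bI\pm\mathbf{K}\otimes\mathbf{K})/2$, where $\mathbf{K}$ is the rotation
through a right angle. The nontrivial pattern is $(\lk,\lk)$.
\item[(iii)] Two treatments, each replicated twice, on four unstructured units.
The nontrivial pattern is $\lt$.
\end{enumerate}
Each pattern is concordant with itself, so the decompositions are always
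compatible, although they do not have product form. Since the pattern is
shared, the table depends on the outcome: the two treatment sources are
sometimes equal and sometimes orthogonal.

The table for a stratum can also be constant without product form. In a
$3\times3\times3$ array, let $\Upsilon$ cross a Latin square on the first two
factors with the third factor. Let $\Gamma$ cross the first factor with a Latin
square on the other two. In the three-factor stratum, the nontrivial patterns
are $(\lk,\lk,\lo)$ and $(\lo,\lk,\lk)$, which are concordant and distinct. So
its eight degrees of freedom always divide as $2+2+2+2$.
\end{example}

\section{Structure balance and efficiency factors}\label{s:balance}

We return to the hypothesis of Theorem 2.1 of \cite{BB10}. For vectors $\bu$
and $\bv$ in $V_\Gamma$, taken in the systematic allocation, put
\[
\bM_\bP(\bu,\bv)=\tfrac12\bP(\bu\bv'+\bv\bu')\bP .
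\]
Let $\bA$ be in $\cQ_\bP$. The outcome $(g_1,g_2)$ changes $\bu'\bA\bv$ into
\begin{equation}\label{eq:info}
(g_2\bu)'\bA^{g_1}(g_2\bv)=\langle\bA^g,\bM_\bP(\bu,\bv)\rangle,
\qquad g=g_2^{-1}g_1 .
\end{equation}
We call this bilinear form the \emph{information} on $\Gamma$ in $\bA$. When
$\bu=\bv$ is a unit vector, its value is the efficiency of $\bu$ in $\bA$.

\begin{theorem}\label{th:balance}
Let $\Omega$ be any poset block structure, and let $\cQ$ and $\cR$ be any
structures, randomized independently to it.
\begin{enumerate}
\item[(a)] The structure $\cR$ is structure balanced in relation to
$\cP\comb\cQ$ for every outcome if and only if the following holds for each
$\bP$: no pattern of $\cW_\bP(\cQ)$ occurs in $\bM_\bP(\bu,\bv)$ when $\bu$ and
$\bv$ are orthogonal and each lies in a source of $\Gamma$.
\item[(b)] The efficiency of a unit vector $\bu$ of $V_\Gamma$ in an element
$\bA$ of $\cQ_\bP$ has mean $(d_\bA/d_\bP)\,\bu'\bP\bu$ and variance
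\[
\sum_{w\text{ nontrivial}}\frac{\|\bA_w\|^2\,\|\bM_\bP(\bu,\bu)_w\|^2}{\dim U_w}.
\]
\item[(c)] The information on $\Gamma$ in each element of $\cP\comb\cQ$ is the
same for all outcomes if and only if, for each $\bP$, no nontrivial pattern of
$\cW_\bP(\cQ)$ occurs in any $\bM_\bP(\bu,\bu)$ with $\bu$ in $V_\Gamma$. In
that case, $\cR$ is structure balanced in relation to $\cP\comb\cQ$ if and only
if it is structure balanced in relation to $\cP$, and then
\begin{equation}\label{eq:share}
\lambda_{\bA\bR}=\frac{d_\bA}{d_\bP}\,\lambda_{\bP\bR}
\qquad\text{for all $\bA$ in $\cQ_\bP$ and $\bR$ in $\cR$.}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(a) A symmetric bilinear form on $V_\Gamma$ is given by a linear combination of
the elements of $\cR$ if and only if it vanishes on all the stated pairs
$(\bu,\bv)$. Indeed, pairs from different sources make it block diagonal, and
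orthogonal pairs from one source make that block scalar. By \eqref{eq:info},
balance for every outcome therefore means that each such $\bM_\bP(\bu,\bv)$ is
orthogonal to all conjugates of all elements of $\cQ_\bP$. Corollary
\ref{c:orbit}(a) gives the result.

(b) Apply Corollary \ref{c:orbit}(b) to \eqref{eq:info}.

(c) A symmetric bilinear form is determined by its values on the pairs
$(\bu,\bu)$. So the information is constant if and only if all the variances in
(b) vanish, which is the stated condition. It then equals its mean, so that
$\bI_\cR\bA\bI_\cR=(d_\bA/d_\bP)\bI_\cR\bP\bI_\cR$ for every outcome. The
remaining claims follow.
\end{proof}

In part (a), the condition for the trivial pattern alone says that $\cR$ is
structure balanced in relation to $\cP$. This is the conclusion of Theorem
2.1(a) of \cite{BB10}, and the nontrivial patterns supply exactly what is
needed for the converse. Under condition (3.3) of \cite{BB10}, each stratum has
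either $\bP\bI_\cR=\mathbf0$ or no nontrivial pattern in $\cW_\bP(\cQ)$. Thus
the efficiency factors in Theorem 3.1 of \cite{BB10} are the case
$d_\bA=d_\bP$ of \eqref{eq:share}. Proper fractions also occur.

\begin{example}[A Latin square on a nonorthogonal design]\label{e:latin}
On a $3\times3$ array, allocate two sets of three treatments by
\[
\Upsilon:\ \begin{matrix}0&1&2\\0&1&2\\1&2&0\end{matrix}\qquad\qquad
\Gamma:\ \begin{matrix}0&1&2\\1&2&0\\2&0&1\end{matrix}
\]
Let $\mathbf{S}$ be the cyclic shift and put $\mathbf{h}=(1,1,-2)'$. A contrast
$\boldsymbol\tau$ on $\Upsilon$ becomes the array
\[
\tfrac13\mathbf{1}\otimes(2\bI+\mathbf{S})\boldsymbol\tau
+\tfrac13\mathbf{h}\otimes(\bI-\mathbf{S})\boldsymbol\tau .
\]
Both $2\bI+\mathbf{S}$ and $\bI-\mathbf{S}$ multiply the lengths of contrasts
by $\sqrt3$. So $\Upsilon$ is structure balanced, with efficiency factors $1/3$
in Columns and $2/3$ in Rows\,\#\,Columns. In the latter stratum its idempotent
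is $(\mathbf{h}\mathbf{h}'/6)\otimes\bI$, whose nontrivial pattern is
$(\ls,\lo)$.

A contrast on $\Gamma$ lies in Rows\,\#\,Columns. Written as a $3\times3$
matrix $\mathbf{Z}$, it has $\mathbf{Z}\mathbf{Z}'$ proportional to $\bPi$.
Hence $\bu'(\bX\otimes\bI)\bu=\tr(\bX\mathbf{Z}\mathbf{Z}')=0$ for all $\bX$ in
$\ls$. By Theorem \ref{th:balance}(c), every outcome satisfies the hypotheses
of Theorem 2.1 of \cite{BB10} and gives Table \ref{t:latin}, although both
tiers split one stratum. The two decompositions are not compatible: the
patterns $(\ls,\lo)$ and $(\lk,\lk)$ have one clash.
\end{example}

\begin{table}[ht]
\centering\small
\caption{Decomposition table for Example \ref{e:latin}}\label{t:latin}
\begin{tabular}{lr@{\qquad}clr@{\qquad}clr}
\hline
\multicolumn{2}{l}{\textbf{units tier}}&\multicolumn{3}{l}{\textbf{$\Upsilon$ tier}}&
\multicolumn{3}{l}{\textbf{$\Gamma$ tier}}\\
source&d.f.&eff.&source&d.f.&eff.&source&d.f.\\ \hline
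Mean&1&&Mean&1&&Mean&1\\ \hline
Rows&2\\ \hline
Columns&2&$1/3$&Treatments&2\\ \hline
Rows\,\#\,Columns&4&$2/3$&Treatments&2&$1/2$&Treatments&2\\
&&&Residual&2&$1/2$&Treatments&2\\ \hline
\end{tabular}
\end{table}

\section{Summary}\label{s:summary}

Each of the following properties can be decided from the two systematic
allocations, one stratum at a time.

\paragraph{Order of decomposition.}
The order of the tiers is immaterial for every outcome exactly when their
patterns are concordant. Product form is always sufficient, and it is necessary
under the restrictions on levels in Corollary \ref{c:product}.

\paragraph{Degrees of freedom.}
Given concordance, these are constant exactly when no nontrivial pattern is
shared. They then equal $d_\bA d_\bB/d_\bP$.

\paragraph{Structure balance.}
The hypothesis on $\cR$ in Theorem 2.1 of \cite{BB10} survives independent
randomization exactly under the condition of Theorem \ref{th:balance}(a).

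\paragraph{Efficiency factors.}
If these are constant, then the information in a stratum is shared among its
parts in proportion to their degrees of freedom. Any other division can be
guaranteed only by restricting the randomization.

\section{Experiments with four or more tiers}\label{s:more}

Let $\cQ^1,\ldots,\cQ^m$ be randomized to $\Omega$ by independent elements of
$G$. Compatibility is a pairwise matter, but the degrees of freedom can involve
several tiers at once.

\begin{definition}\label{d:aliased}
Pairwise concordant patterns $w_1,\ldots,w_m$ are \emph{aliased} if the
following conditions hold.
\begin{enumerate}
\item[(i)] Every link of any of them is thin and belongs to an even number of
the patterns. The number of its minus signs, plus the total number of letters
$\lz$ on it, is even.
\item[(ii)] At each factor that is in no link and has no letter $\lc$, there is
no letter $\ls$, and the number of letters other than $\lo$ is not one. This
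number is even if the letters are $\lk$, or are $\lz$ on a two-level factor.
\end{enumerate}
\end{definition}

\begin{theorem}\label{th:more}
All $m!$ orders of refinement agree for every outcome if and only if, in each
stratum, patterns from different tiers are concordant. Suppose that this holds.
Then the degrees of freedom are the same for all outcomes if and only if no
stratum has an aliased family $w_1,\ldots,w_m$, with $w_i$ in
$\cW_\bP(\cQ^i)$, other than the family of trivial patterns. In that case the
line for $\bA_1,\ldots,\bA_m$, with $\bA_i$ in $\cQ^i_\bP$, has
$d_\bP^{1-m}\prod_id_{\bA_i}$ degrees of freedom.
\end{theorem}

\begin{proof}
The first claim follows from Lemma \ref{l:general}(b) and Theorem
\ref{th:main}. The number of degrees of freedom is then
$\tr(\bA_1^{g_1}\cdots\bA_m^{g_m})$. Its mean is the stated value, by
independence and Corollary \ref{c:orbit}(b). So the table is constant if and
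only if the multilinear form
\[
\tr(\bX_1\cdots\bX_m)-d_\bP^{1-m}\prod_i\tr\bX_i
\]
vanishes whenever each $\bX_i$ is a conjugate of an element of $\cQ^i_\bP$. By
Corollary \ref{c:orbit}(a), this means that it vanishes on each
$U_{w_1}\times\cdots\times U_{w_m}$ with $w_i$ in $\cW_\bP(\cQ^i)$. It does so
if all the $w_i$ are trivial, and otherwise its second term is zero. It remains
to show that $\tr(\bX_1\cdots\bX_m)$ is somewhere nonzero on this product
precisely when the family is aliased.

By concordance, any two of the links are equal or disjoint. The trace is thus a
tensor product of forms, one for each link and one for each remaining factor.
It is nonzero if and only if each of these is.

A link that is not thin belongs to only one pattern, and the other patterns are
diagonal on it. The product has zero diagonal, so the form is zero. On a thin
link, we may take one link matrix to be supported on a single edge. Put
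$\mathbf{F}=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$\mathbf{Z}=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. Up to
scalars, a link marked $+$ restricts to $\mathbf{F}$ on that edge, a link
marked $-$ to $\mathbf{ZF}$, and each letter $\lz$ to $\mathbf{Z}$. The product
has nonzero trace just when $\mathbf{F}$ and $\mathbf{Z}$ each occur an even
number of times. This is condition (i).

Now take a single factor with $n$ levels. If some letter is $\lc$, the form is
clearly nonzero. Otherwise, let $j$ be the number of letters other than $\lo$.
The form is nonzero for $j=0$ and zero for $j=1$. If $j\ge2$ then concordance
leaves three cases.
\begin{itemize}
\item All $j$ letters are $\lz$. For $n=2$ the form is nonzero just when $j$ is
even. For $n\ge3$ it is nonzero, because the $j$th power of
$\operatorname{diag}(n-1,-1,\ldots,-1)$ has nonzero trace.
\item All are $\lt$, and $n=4$. This is the previous case for $3\times3$
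diagonal matrices.
\item We have $n=3$, and the letters are $\lk$ apart from at most one $\ls$. If
$\ls$ is present then the product lies in $\ls$ and has trace zero. If not, it
is a multiple of the $j$th power of the rotation through a right angle, whose
trace is nonzero just when $j$ is even.
\end{itemize}
This is condition (ii).
\end{proof}

\section{Discussion}\label{s:discuss}

\subsection{Related methods}

Sage \cite{Sage} classified the invariant subalgebras of the matrix algebra of
an irreducible representation, over an algebraically closed field, by means of
induction and tensor factorization. Product form has that general shape. Our
proofs do not use his classification; their purpose is to list the
possibilities explicitly, over the real numbers, for the groups used in
randomization.

The orbits of generalized wreath products on tuples were described by Praeger,
Rowley and Speed \cite{PRS}. Fourth-order calculations with partitions were
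used by Speed and Silcock \cite{SS} to find variances of mean squares. Given
Theorem \ref{th:patterns}, Corollary \ref{c:orbit} is the usual Schur
orthogonality argument. The requirement that two objects share no nontrivial
component is modelled on Delsarte's design theory \cite{Delsarte}. The
condition in Theorem \ref{th:balance}(c) is a real analogue of the
error-correction condition of Knill and Laflamme \cite{KL}.

\subsection{Limits on simplification}

Theorem \ref{th:balance} is an exact test for given designs. Unlike Corollary
\ref{c:product}, it does not list the designs that pass, and such a list would
have to be complicated. Consider Rows\,\#\,Columns in an $n_1\times n_2$ array,
and suppose that the nontrivial patterns of $\Upsilon$ are $(\ls,\lo)$ and
$(\lt,\lo)$. Write a vector in this stratum as an $(n_1-1)\times(n_2-1)$ matrix
$\mathbf{Z}$. By Theorem \ref{th:balance}(b), its efficiencies are constant if
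and only if $\mathbf{Z}\mathbf{Z}'$ is scalar.

A $d$-dimensional space of such matrices is the same thing as a bilinear map
$\mathbb{R}^d\times\mathbb{R}^{n_1-1}\to\mathbb{R}^{n_2-1}$ that multiplies
lengths. Finding the largest $d$ is therefore Hurwitz's problem on products of
sums of squares \cite{Shapiro}. For a square array the answer is the
Hurwitz--Radon number of $n_1-1$. To our knowledge the general problem is
unsolved.

\subsection{Further work}

Lemma \ref{l:general} holds for all structures. The later results assume that
the units form a poset block structure and that its full group is used; the
structures on the randomized tiers are arbitrary. Restricted randomization, or
units with some other structure, would require an analogue of Theorem
\ref{th:patterns} for the group concerned. The randomization-based estimation
theory of \cite{BB16} also remains to be extended to experiments such as
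Examples \ref{e:strip} and \ref{e:latin}.

\end{document}
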